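\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage{xspace}

\newcommand*{\Fyp}{\mathcal{F}}
\newcommand*{\Gyp}{\mathcal{G}}
\newcommand*{\Hyp}{\mathcal{H}}
\newcommand*{\Typ}{\mathcal{T}}

\newcommand*{\DualConf}{\textsc{Dual Conformality}\xspace}
\newcommand*{\CIS}{\textsc{Colorful Independent Set}\xspace}

\DeclareMathOperator{\C}{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}

\newcommand*{\PTime}{\textup{\textsf{P}}\xspace}
\newcommand*{\NP}{\textup{\textsf{NP}}\xspace}
\newcommand*{\coNP}{\textup{\textsf{coNP}}\xspace}
\newcommand*{\FPT}{\textup{\textsf{FPT}}\xspace}
\newcommand*{\Wone}{\textup{\textsf{W}[1]}\xspace}
\newcommand*{\coWone}{\textup{\textsf{coW}[1]}\xspace}

\renewcommand*{\le}{\leqslant}
\renewcommand*{\ge}{\geqslant}

\title{Dual Conformality, Clique Transversals and coNP-Completeness}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}

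\authorrunning{Claude}
\Copyright{Claude}

\ccsdesc[500]{Mathematics of computing~Hypergraphs}
\keywords{clique transversal, conformal hypergraph, minimal hitting set, transversal rank}

\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
	A hypergraph is \emph{dually conformal} if its minimal hitting sets
	are the maximal cliques of a graph.
	Boros, Gurvich, Milanič, and Uno [J.~Graph Theory 2025]
	placed the recognition of these hypergraphs in \coNP,
	solved it in polynomial time for bounded rank,
	and left the general case as their main open problem.

	We prove that the problem is \coNP-complete,
	even if all edges but one have at most four vertices.
	As in Schirneck [arXiv 2026], the conformal degree can be viewed as a transversal rank.
	Our reduction has a linear gap:
	it is hard to tell whether the minimal hitting sets of an $n$-vertex hypergraph
	have conformal degree $2$ or $n/10$.
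	We also show that it is \coNP-hard to decide whether
	the minimal clique transversals of a given graph are conformal,
	which was open as well.

	We then examine how far the tractability for bounded rank $r$ extends.
	With $r$ as the parameter, the problem is \coWone-complete.
	For fixed $k$ and $r$, deciding whether the minimal hitting sets are $k$-conformal
	takes polynomial time if $k = 2$ or $r = 2$.
	It is \coNP-complete for all $k,r \ge 3$, with the possible exception of $k = r = 3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Every hypergraph $\Hyp$ is a compact description of a second one,
the collection $\Tr(\Hyp)$ of its inclusion-wise minimal hitting sets.\footnote{%
	Hitting sets are also called \emph{transversals}.
	The hypergraph $\Tr(\Hyp)$ goes by the names
	\emph{transversal hypergraph}, \emph{blocker}, and \emph{dual}.
}
Many natural questions about the first object really concern the second.
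One may ask how large the minimal hitting sets can get,
or whether they have some structure that makes them easy to list.
Since there can be exponentially many of them,
such questions should be answered from $\Hyp$ alone.
We are interested in one of the most basic structural properties,
namely, whether the minimal hitting sets are determined by the \emph{pairs} of vertices they contain.

A hypergraph is \emph{$k$-conformal} if a set of vertices lies in an edge
as soon as each of its subsets of size at most $k$ does.
The least such $k$ is the \emph{conformal degree}, and \emph{conformal} means $2$-conformal.
Among the hypergraphs in which no edge contains another,
the conformal ones are the families of maximal cliques of graphs~\cite{Berge89}.
Conformality is easy to test when the edges are listed explicitly.
Polynomial algorithms for every fixed $k$ follow from work of Berge and Duchet~\cite{BergeDuchet75}.
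Recently, Schirneck~\cite{Schirneck26} obtained time $O(mn^3)$
for $k=2$ on hypergraphs with $n$ vertices and $m$ edges.
This is part of an equivalence between computing the conformal degree,
computing the \emph{transversal rank} (the largest size of a minimal hitting set),
and enumerating maximal hypercliques.

We say that $\Hyp$ is \emph{dually $k$-conformal} if $\Tr(\Hyp)$ is $k$-conformal.
Khachiyan, Boros, Elbassioni, and Gurvich~\cite{KBEG07}
studied this property as a condition under which the minimal hitting sets can be listed efficiently.
For $k=2$ the reason is simple.
The pairs that occur together in a minimal hitting set can be found in polynomial time,
and the maximal cliques of the resulting graph
can be enumerated with polynomial delay~\cite{Tsukiyama77}.
The method is correct precisely on dually conformal inputs,
so one would like to be able to recognize them.

Boros, Gurvich, Milanič, and Uno~\cite{BGMU25} named this recognition problem \DualConf.
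They proved that it lies in \coNP
and gave a polynomial algorithm for hypergraphs of bounded \emph{rank} (maximum edge size).
They singled out its complexity in general as the main problem left open by their work,
and the question is repeated in~\cite{BGMTU24}.
To the best of our knowledge, no lower bound was known.
Our first result settles the problem.
A single large edge is enough to make it hard.

\begin{restatable}{theorem}{maintheorem}
\label{thm:main}
	\DualConf is \coNP-complete.
	More generally, recognizing dually $k$-conformal hypergraphs is \coNP-complete
	for every fixed $k \ge 2$.
	This holds even if all edges but one have at most four vertices
	and the conformal degree of $\Tr(\Hyp)$ is promised to be either $2$ or $n/10$.
\end{restatable}

\noindent
In particular, the conformal degree of $\Tr(\Hyp)$ cannot be approximated
in polynomial time within any factor $o(n)$, unless $\PTime = \NP$.

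The motivation in~\cite{BGMU25} came from \emph{clique transversals},
the sets of vertices that meet every maximal clique of a graph.
A graph is \emph{clique dually conformal} (CDC) if its minimal clique transversals
form a conformal hypergraph.
Boros, Gurvich, Milanič, Tikhanovsky, and Uno~\cite{BGMTU24} showed
that this class contains the $P_4$-free graphs and is closed under substitution.
They gave polynomial recognition algorithms for triangle-free graphs and for split graphs,
and left the complexity for arbitrary graphs open.
\autoref{thm:main} does not cover this question,
as its hard instances are not families of maximal cliques.
We answer it with a second reduction.

\begin{restatable}{theorem}{cdctheorem}
\label{thm:cdc}
	Recognizing CDC graphs is \coNP-hard.
\end{restatable}

The last part of the paper returns to hypergraphs of bounded rank $r$.
The running time of the algorithm in~\cite{BGMU25} has an exponent that grows with $r$.
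We show that this is unavoidable, unless $\FPT = \Wone$.

\begin{restatable}{theorem}{paramtheorem}
\label{thm:parameterized}
	\DualConf is \coWone-complete when parameterized by the rank.
\end{restatable}

\noindent
One might expect the algorithm to carry over from $k=2$ to every fixed $k$,
as the conformality tests for explicit hypergraphs do.
It does so for graphs, but already dual $3$-conformality is intractable in rank $4$.

\begin{restatable}{theorem}{ranktheorem}
\label{thm:bounded_rank}
	Fix integers $k,r \ge 2$.
	Deciding whether a hypergraph of rank at most $r$ is dually $k$-conformal
	\begin{itemize}
		\item takes polynomial time if $k = 2$ or $r = 2$;
		\item is \coNP-complete if $k,r \ge 3$ and $(k,r) \neq (3,3)$.
	\end{itemize}
\end{restatable}

\noindent
The case $k=2$ is the result of~\cite{BGMU25} and is included for comparison.

The closest earlier hardness results are about maximal cliques and maximal independent sets.
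Zang~\cite{Zang95} showed that it is \coNP-complete to decide
whether a given maximal independent set is a clique transversal.
Tao, Yang, and Zang~\cite{TaoYangZang26} recently proved the same for the question whether
\emph{all} of them are.
Their reduction and ours share a skeleton, in which the ordinary solutions
are indexed by a clause and an assignment,
and satisfying assignments appear as additional maximal cliques or independent sets.
Our proof of \autoref{thm:cdc} builds on the complement of their graph,
with a different clause gadget and further vertices.
The new difficulty is that they only have to control those transversals that are independent sets,
whereas we have to control all minimal transversals.

There are also recent lower bounds for enumerating minimal hitting sets
by Kobayashi, Kurita, and Wasa~\cite{KKW26} and by Mary~\cite{Mary26}.
They are based on exponential-time hypotheses and concern a task
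that can be solved in output-quasi-polynomial time~\cite{FredmanKhachiyan96}.
Gollin, Hanaka, Köhler, Milanič, and Uno~\cite{Gollin26}
proved \Wone-hardness for finding a large minimal clique transversal.
We do not use any of these results.
\vspace*{.5em}

\noindent
\textbf{Outline.}
\autoref{sec:overview} explains the ideas behind the reductions and lists what remains open.
Definitions and the tools we import are collected in \autoref{sec:prelims}.
We prove \autoref{thm:main} in \autoref{sec:main} and \autoref{thm:cdc} in \autoref{sec:cliques}.
Bounded rank is the subject of \autoref{sec:rank}.

\section{Overview and Discussion}
\label{sec:overview}

We recall the pair of descriptions of the conformal degree
that drive the equivalence in~\cite[Section~5]{Schirneck26}.
The first goes back to Berge and Duchet~\cite{BergeDuchet75}.
It says that the conformal degree of a hypergraph
is the transversal rank of the hypergraph of complemented edges.
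The second uses the \emph{$k$-section}, which consists of the $k$-sets that lie in some edge.
It says that $k$-conformality fails exactly when the section has a maximal hyperclique
that is not an edge.
Both are used there for an explicitly given hypergraph.
We apply them to $\Tr(\Hyp)$, which we only know through $\Hyp$.
Our reductions can be phrased in terms of the first description, and the second gives the upper bounds.

\subsection{Hiding a Maximal Clique}
\label{subsec:overview_hiding}

Call a set \emph{extendable} if it is contained in a minimal hitting set of $\Hyp$,
and call a minimal non-extendable set an \emph{obstruction}.
By the first description, the conformal degree of $\Tr(\Hyp)$
is the size of the largest obstruction.
Extendability of small sets can be tested efficiently,
so the $2$-section of $\Tr(\Hyp)$ is available in polynomial time.
Schirneck's conformality test would now list its maximal cliques
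until one of them fails to be an edge.
For explicit inputs, this happens after at most $m+1$ cliques.
Here it may take $|\Tr(\Hyp)|+1$.
A reduction should therefore hide the surplus cliques among exponentially many legitimate ones.

We proceed backwards.
We first design a family $\Typ$ that is to become $\Tr(\Hyp)$,
and then we are forced to take $\Hyp = \Tr(\Typ)$.
Consider a graph whose vertex set $U$ is split into cliques $U_1, \dots, U_t$.
It is hard to decide whether some independent set is \emph{colorful}, that is, meets every $U_j$.
We want the colorful independent sets to be the only obstructions with more than two vertices.
A direct attempt introduces a vertex $c_j$ for each class
and a vertex $u^-$ for each $u \in U$, the latter recording the absence of $u$.
It lets $\Typ$ consist of the sets
\begin{equation*}
	\{c_j\} \cup I \cup (U{\setminus}I)^-,
	\qquad \text{where $I$ is independent and misses $U_j$}.
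\end{equation*}
This family has the right obstructions, but $\Tr(\Typ)$ is far too large.
The vertex $u^-$ for $u \in U_j$ hits all sets with index $j$, just as $c_j$ does,
and these alternatives can be combined freely across the classes.
Every independent set gives rise to a different minimal hitting set.

The main step is to remove this freedom.
We allow $I$ to enter the class $U_j$ after all, but we do not show its vertex there.
A second copy $u^+$ of every vertex records the true contents of $I$,
which keeps the members of $\Typ$ incomparable.
The only way to hit all sets with index $j$ without using $c_j$
is now to take a contradictory pair of vertices, such as $u$ and $u^-$.
Such a pair takes care of all indices except at most one.
As a result, the minimal hitting sets of $\Typ$ have at most four vertices,
apart from $\{c_1, \dots, c_t\}$.
They form the instance of \autoref{thm:main}.

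\subsection{Graphs and Bounded Rank}
\label{subsec:overview_rank}

For \autoref{thm:cdc}, the roles are exchanged.
The satisfying assignments of a formula are surplus maximal cliques of the \emph{input} graph.
Its clique transversals may be numerous,
but they must be conformal when the surplus cliques are absent.
We attach a pendant vertex to every literal,
so that a literal is never redundant in a transversal unless its pendant vertex is present.
We then choose the clause gadgets such that
each of their vertices depends only on a conjunction of literals.
All restrictions become pairwise.
A satisfying assignment adds one restriction that involves all variables.

The description by sections shows that dual $k$-conformality can fail in two ways.
A surplus hyperclique either misses an edge or is a hitting set that is not minimal.
The first kind of failure has a witness of size at most $(k-1)r$, so it is easy to detect
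when the rank is bounded.
This is the kind that \autoref{thm:main} exploits.
The second kind is easy to detect for $k=2$.
For $k \ge 3$, however, a single vertex can switch on the conflicts between other vertices,
and this is enough to encode a satisfiability problem with small edges only.

Three questions remain.
We prove that recognizing CDC graphs is \coNP-hard, but not that it is in \coNP.
The graphs in that proof have exponentially many maximal cliques,
so we do not know the complexity of \DualConf for conformal hypergraphs that are given as a list of edges.
Finally, \autoref{thm:bounded_rank} leaves the case $k=r=3$ undecided.

\section{Preliminaries}
\label{sec:prelims}

\textbf{Hypergraphs and hitting sets.}
A \emph{hypergraph} on a finite vertex set $V$ is a family $\Hyp \subseteq 2^V$ of \emph{edges}.
We write $n = |V|$, $m = |\Hyp|$, and $[t] = \{1, \dots, t\}$.
To avoid trivial cases, we assume $\Hyp \neq \emptyset$ and $\emptyset \notin \Hyp$.
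The \emph{rank} is the largest size of an edge,
and $\overline{\Hyp} = \{V{\setminus}E \mid E \in \Hyp\}$.
A hypergraph is \emph{Sperner} if its edges are pairwise incomparable.
A set is \emph{independent} if it contains no edge.

A \emph{hitting set} meets every edge.
A hitting set $T$ is minimal if and only if each $x \in T$ has a \emph{private} edge,
meaning an edge $E$ with $E \cap T = \{x\}$.
The minimal hitting sets form the hypergraph $\Tr(\Hyp)$.
It does not change when the non-minimal edges of $\Hyp$ are discarded.
If $\Hyp$ is Sperner, then $\Tr(\Tr(\Hyp)) = \Hyp$, see~\cite{Berge89}.
In that case, every vertex that lies in an edge also lies in a minimal hitting set.
All our constructions are verified with the following criterion.

\begin{lemma}
\label{lem:criterion}
	Let $\Typ$ be a Sperner family of hitting sets of $\Hyp$
	such that every hitting set of $\Hyp$ contains a member of $\Typ$.
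	Then $\Typ = \Tr(\Hyp)$.
\end{lemma}

\begin{proof}
	A minimal hitting set contains a member of $\Typ$ and thus equals it.
	Conversely, each $T \in \Typ$ contains a minimal hitting set.
	That set is in $\Typ$, so it equals $T$.
\end{proof}

\noindent
\textbf{Extendable sets and conformality.}
A set $X \subseteq V$ is \emph{extendable} if $X \subseteq T$ for some $T \in \Tr(\Hyp)$.
It is \emph{$k$-extendable} if all its subsets of size at most $k$ are extendable.
Up to the treatment of sets with fewer than $k$ vertices,
the $k$-extendable sets are the hypercliques of the $k$-section of $\Tr(\Hyp)$.
In these terms, $\Hyp$ is \emph{dually $k$-conformal} if every $k$-extendable set is extendable.
The \emph{conformal degree} of $\Tr(\Hyp)$ is the least $k \ge 1$ with this property.
\vspace*{.25em}

\noindent
\DualConf
\begin{description}
	\item[Input:] A hypergraph $(V,\Hyp)$, given as a list of edges.
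	\item[Decision:] Is $\Hyp$ dually $2$-conformal?
\end{description}

\noindent
An \emph{obstruction} is an inclusion-wise minimal set that is not extendable.
The next lemma is the correspondence between conformal degree and transversal rank
from~\cite{BergeDuchet75,Schirneck26}, applied to $\Tr(\Hyp)$.

\begin{lemma}
\label{lem:obstructions}
	The obstructions are the minimal hitting sets of $\overline{\Tr(\Hyp)}$.
	The hypergraph $\Hyp$ is dually $k$-conformal if and only if
	all of them have at most $k$ vertices.
\end{lemma}

\begin{proof}
	We have $X \nsubseteq T$ if and only if $X$ meets $V{\setminus}T$, which gives the first claim.
	A set is extendable iff it contains no obstruction,
	and it is $k$-extendable iff it contains no obstruction of size at most $k$.
	If there are no larger obstructions, the two notions agree.
	A larger obstruction is itself $k$-extendable but not extendable.
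\end{proof}

We also need that small sets can be tested for extendability.
This follows from a criterion of Boros, Gurvich, and Hammer~\cite{BGH98}.

\begin{lemma}[Bläsius et al.~\cite{Blaesius22}; see also Section~4.1 of~\cite{Schirneck26}]
\label{lem:extension}
	Whether a set $X \subseteq V$ is extendable can be decided in time $O(m^{|X|+1} n)$.
\end{lemma}

\noindent
For fixed $k$, we can thus tabulate all extendable sets of size at most $k$ in polynomial time.
After that, $k$-extendability of an arbitrary set can be tested in polynomial time.
\vspace*{.5em}

\noindent
\textbf{Clique transversals.}
For a graph $G$, let $\C(G)$ be the hypergraph of its maximal cliques.
The hitting sets of $\C(G)$ are the \emph{clique transversals} of $G$.
The graph is \emph{CDC} if $\C(G)$ is dually conformal.
\vspace*{.5em}

\noindent
\textbf{Colorful independent sets.}
Two of our three reductions start from the following problem.
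\vspace*{.25em}

\noindent
\CIS
\begin{description}
	\item[Input:] A hypergraph $(U,\Fyp)$ and a partition of $U$ into \emph{classes} $U_1, \dots, U_t$
		such that any two vertices of the same class form an edge of $\Fyp$.
	\item[Decision:] Is there an independent set that is \emph{colorful}, that is, meets every class?
\end{description}

\noindent
An independent set has at most one vertex in each class, so a colorful one has exactly $t$ vertices.
An instance has \emph{type} $(d,s)$ if each class has $d$ vertices
and each edge has between $2$ and $s$ vertices.
The problem is \NP-complete for the types $(3,2)$ and $(2,3)$,
by the two textbook encodings of $3$-\textsc{Sat} (cf.~\cite{Karp72}).
For the first, take a class of three literal occurrences for each clause
and join complementary occurrences.
For the second, take a class $\{x, \neg x\}$ for each variable
and, for each clause, the edge consisting of the negations of its literals.
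If $\Fyp$ is a graph and the class sizes are unrestricted,
the problem is \Wone-complete with parameter $t$.
We refer to~\cite{Cygan15} for this fact and for background on parameterized complexity.
In all cases, we may assume that $t$ exceeds any given constant,
by adding classes that have no edges to the rest.

\section{Large Obstructions from Small Edges}
\label{sec:main}

This section proves \autoref{thm:main}.
We begin with the upper bound, then construct the hard instances
and determine their minimal hitting sets and obstructions.

\subsection{Two Kinds of Witnesses}
\label{subsec:witnesses}

The following lemma transfers the characterization by sections from~\cite{Schirneck26}
to the transversal hypergraph.
For $k=2$, the distinction between the two cases is due to Boros et al.~\cite{BGMU25}.

\begin{lemma}
\label{lem:witnesses}
	Let $k \ge 2$.
	A hypergraph $\Hyp$ fails to be dually $k$-conformal if and only if
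	there is a $k$-extendable set $X$ with one of the following properties.
	\begin{description}
		\item[(a)] There is an edge $E \in \Hyp$ such that no set $X \cup \{w\}$ with $w \in E$
			is $k$-extendable.
		\item[(b)] $X$ is a hitting set, but not a minimal one.
	\end{description}
	In case~(a), the set $X$ can be chosen with at most $(k-1)|E|$ vertices.
\end{lemma}

\begin{proof}
	Neither kind of set is extendable.
	In case~(a), a minimal hitting set $T \supseteq X$ would contain some $w \in E$,
	which would make $X \cup \{w\}$ extendable.
	In case~(b), $T$ would properly contain a hitting set.

	Conversely, suppose that some $k$-extendable set is not extendable.
	Enlarge it to a maximal $k$-extendable set $X$, which is still not extendable.
	If $X$ misses an edge $E$, then (a) holds by maximality.
	Otherwise, $X$ is a hitting set outside of $\Tr(\Hyp)$ and (b) holds.

	For the size bound, choose for each $w \in E$ a non-extendable set $Y_w \subseteq X \cup \{w\}$
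	of size at most $k$.
	It contains $w$ because $X$ is $k$-extendable.
	The subset $\bigcup_{w \in E} (Y_w{\setminus}\{w\})$ of $X$ is $k$-extendable and also satisfies~(a).
\end{proof}

By \autoref{lem:extension}, such a set $X$ can be verified in polynomial time when $k$ is fixed.

\begin{corollary}
\label{cor:coNP}
	For every fixed $k \ge 2$, recognizing dually $k$-conformal hypergraphs is in \coNP.
\end{corollary}

\subsection{The Construction}
\label{subsec:construction}

Let $(U,\Fyp)$ with classes $U_1, \dots, U_t$ be an instance of \CIS
in which $\Fyp$ is a graph and $t \ge 3$.
For each $u \in U$, we create two further vertices $u^+$ and $u^-$.
For $I \subseteq U$, we write $I^+ = \{u^+ \mid u \in I\}$ and $I^- = \{u^- \mid u \in I\}$.
Let $C = \{c_1, \dots, c_t\}$ consist of $t$ more vertices.
The hypergraph $\Hyp$ has the vertex set $V = U \cup U^+ \cup U^- \cup C$ and the following edges.
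\begin{description}
	\item[(E1)] The set $C$.
	\item[(E2)] $\{u^+, u^-\}$ for each $u \in U$.
	\item[(E3)] $\{u^-, w^-\}$ for each pair of adjacent vertices $u,w \in U$.
	\item[(E4)] $\{u, u^-, c_j\}$ for each $j \in [t]$ and $u \in U_j$.
	\item[(E5)] $\{u, u^-, w, w^-\}$ for each pair of distinct non-adjacent vertices $u,w \in U$.
\end{description}
The hypergraph is Sperner and can be built in polynomial time.
For an independent set $I$ of $\Fyp$ and \emph{any} index $j \in [t]$, define
\begin{equation*}
	T(I,j) = \{c_j\} \;\cup\; I^+ \;\cup\; (U{\setminus}I)^- \;\cup\; (I{\setminus}U_j).
\end{equation*}

\begin{lemma}
\label{lem:main_transversals}
	The minimal hitting sets of $\Hyp$ are exactly the sets $T(I,j)$.
\end{lemma}

\begin{proof}
	We check the conditions of \autoref{lem:criterion}.
	The set $T(I,j)$ clearly meets the edges (E1) and (E2),
	and it meets the edges (E3) because $I$ is independent.
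	Consider an edge $\{u,u^-,c_i\}$ of kind (E4).
	It is hit by $u^-$ if $u \notin I$, by $c_j$ if $i = j$, and by $u$ otherwise.
	An edge of kind (E5) is hit by $u^-$ or $w^-$ unless both $u$ and $w$ are in $I$.
	In that case, they lie in different classes, so at least one of them is in $I{\setminus}U_j$.

	Now let $T$ be any hitting set and put $I = \{u \in U \mid u^- \notin T\}$.
	By definition, we have $(U{\setminus}I)^- \subseteq T$.
	The edges (E3) show that $I$ is independent, and the edges (E2) give $I^+ \subseteq T$.
	The set $I{\setminus}T$ has at most one element,
	as two elements would define an edge (E5) that $T$ misses.
	If $I{\setminus}T = \{u\}$, let $j$ be the index with $u \in U_j$.
	Then (E4) forces $c_j \in T$.
	If $I{\setminus}T$ is empty, let $c_j$ be any vertex of $T$ in the edge (E1).
	Either way, we get $T(I,j) \subseteq T$.

	Finally, $T(I,j) \subseteq T(I',j')$ implies $j = j'$, $I \subseteq I'$,
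	and $U{\setminus}I \subseteq U{\setminus}I'$.
	Hence, the two sets are equal and the family is Sperner.
\end{proof}

\subsection{The Obstructions}
\label{subsec:obstructions}

For a set $X \subseteq V$, let $I_X = \{u \in U \mid u \in X \text{ or } u^+ \in X\}$.

\begin{lemma}
\label{lem:main_extendable}
	A set $X \subseteq V$ is extendable if and only if
	\begin{enumerate}
		\item $I_X$ is independent and there is no $u \in I_X$ with $u^- \in X$; and
		\item there is an index $j$ with $X \cap C \subseteq \{c_j\}$ and $X \cap U_j = \emptyset$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	If $X \subseteq T(I,j)$, then $I_X \subseteq I$ and both conditions hold.
	If both conditions hold, then $X \subseteq T(I_X,j)$.
\end{proof}

\begin{lemma}
\label{lem:main_obstructions}
	The obstructions with at least three vertices are exactly the colorful independent sets of $\Fyp$.
	The conformal degree of $\Tr(\Hyp)$ is $t$ if such a set exists, and $2$ otherwise.
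\end{lemma}

\begin{proof}
	A colorful independent set $S \subseteq U$ violates the second condition of \autoref{lem:main_extendable}.
	Each proper subset of $S$ misses a class and satisfies both conditions.
	So $S$ is an obstruction of size $t \ge 3$.

	Conversely, let $X$ be an obstruction with $|X| \ge 3$.
	All its subsets of size at most two are extendable.
	Any violation of the first condition is already caused by two vertices,
	so $X$ satisfies the first condition and violates the second.
	Suppose that $X$ contains some $c_j$.
	Then it also contains another vertex of $C$ or a vertex of $U_j$.
	This vertex forms a non-extendable pair with $c_j$, a contradiction.
	Hence $X \cap C = \emptyset$, and the failure of the second condition means that $X$ meets every class.
	The set $X \cap U \subseteq I_X$ is therefore colorful and independent.
	It is not extendable, so it equals $X$ by minimality.

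	The pair $\{c_1,c_2\}$ is always an obstruction.
	The claim about the conformal degree now follows from \autoref{lem:obstructions}.
\end{proof}

\maintheorem*

\begin{proof}
	Membership is \autoref{cor:coNP}.
	For hardness, apply the construction to an instance of type $(3,2)$ with $t > k$.
	Then $n = 3|U| + t = 10t$, and $C$ is the only edge that can have more than four vertices.
	By \autoref{lem:main_obstructions}, the conformal degree of $\Tr(\Hyp)$ is $2 \le k$
	if there is no colorful independent set, and it is $t = n/10 > k$ otherwise.
\end{proof}

\section{Clique Transversals}
\label{sec:cliques}

We turn to inputs that are graphs.
The construction above already has a consequence for the enumeration of clique transversals,
which we record first.
The recognition of CDC graphs then needs its own reduction.

\subsection{Enumeration}
\label{subsec:enumeration}

An enumeration algorithm is \emph{output-polynomial} if its total running time
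is polynomial in the size of the input and the number of solutions.

\begin{corollary}
\label{cor:enumeration}
	The minimal clique transversals of a graph cannot be enumerated in output-polynomial time,
	unless $\PTime = \NP$.
\end{corollary}

\begin{proof}
	Let $\Hyp$ be the hypergraph from \autoref{subsec:construction},
	and let $G$ be the graph on $V$ whose edges are the extendable pairs.
	Every single vertex is extendable, so the cliques of $G$ are the $2$-extendable sets.
	If $\Fyp$ has no colorful independent set, the cliques are precisely the extendable sets.
	Then $\C(G) = \Tr(\Hyp)$ and thus $\Tr(\C(G)) = \Hyp$.
	If $S$ is a colorful independent set, it is a clique of $G$,
	and each $c_j$ is non-adjacent to the vertex of $S$ in $U_j$.
	A maximal clique containing $S$ then misses $C$, so $C$ is not a clique transversal.

	Run an output-polynomial algorithm on $G$
	for the number of steps it is allowed on an instance with $|\Hyp|$ solutions.
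	It outputs $C$ within that time if and only if there is no colorful independent set.
\end{proof}

\subsection{Recognizing CDC Graphs}
\label{subsec:cdc}

Let $\varphi$ be a formula in conjunctive normal form
with variables $x_1, \dots, x_q$, where $q \ge 3$.
Let $L$ be the set of the $2q$ literals and let $L_1, \dots, L_t \subseteq L$ be the clauses.
We identify an assignment with the set $\alpha \subseteq L$ of its $q$ true literals.
It is satisfying iff it meets every $L_j$.

The vertices of the graph $G$ are the literals,
a vertex $p_\ell$ for each $\ell \in L$,
and a vertex $d_{j,i}$ for each $j \in [t]$ and $0 \le i \le q$.
Each clause $L_j$ has $q+1$ pairwise disjoint \emph{parts}
\begin{equation*}
	A_{j,0} = \{d_{j,0}\}
	\qquad\text{and}\qquad
	A_{j,i} = \{d_{j,i}\} \cup \big(\{x_i, \neg x_i\}{\setminus}L_j\big) \quad \text{for } i \in [q].
\end{equation*}
The edges of $G$ join
\begin{itemize}
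	\item any two literals of different variables;
	\item for each $j$, any two vertices in different parts $A_{j,i}$ and $A_{j,i'}$; and
	\item each literal $\ell$ to $p_\ell$.
\end{itemize}
The set $V_j = \bigcup_{i=0}^q A_{j,i}$ induces a complete multipartite graph with these parts,
and it contains all neighbors of the vertices $d_{j,i}$.
As in~\cite{TaoYangZang26}, the gadgets of different clauses exclude each other,
and each of them excludes the literals of its own clause.

\begin{lemma}
\label{lem:cdc_cliques}
	The maximal cliques of $G$ are
	\begin{enumerate}
		\item the pairs $\{\ell, p_\ell\}$ for $\ell \in L$;
		\item for each $j$, the sets consisting of one vertex from each part $A_{j,0}, \dots, A_{j,q}$; and
		\item the satisfying assignments of $\varphi$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The only maximal clique containing $p_\ell$ is $\{\ell,p_\ell\}$.
	A clique containing some $d_{j,i}$ lies in $V_j$, and so does every clique that extends it.
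	Such a clique is therefore maximal iff it meets every part of $V_j$.
	Note that all sets of the second kind contain $d_{j,0}$.

	It remains to consider cliques inside $L$.
	To be maximal, such a clique has to be an assignment $\alpha$.
	It cannot be extended by another literal, by a vertex $p_\ell$,
	or by a vertex $d_{j,i}$ with $i \ge 1$,
	the last one being non-adjacent to both literals of $x_i$.
	It can be extended by $d_{j,0}$ iff $\alpha \cap L_j = \emptyset$.
	Hence, $\alpha$ is maximal iff it is satisfying.
\end{proof}

Consider a set $R \subseteq L$ and a function $f \colon [t] \to \{0, \dots, q\}$.
We call the pair $(R,f)$ \emph{admissible} if $R$ meets every satisfying assignment
and $A_{j,f(j)} \cap L \subseteq R$ holds for all $j$.
The latter requirement is void whenever $f(j) = 0$.
Define
\begin{equation*}
	Z(R,f) = R \;\cup\; \{p_\ell \mid \ell \in L{\setminus}R\} \;\cup\; \{d_{j,f(j)} \mid j \in [t]\}.
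\end{equation*}

\begin{lemma}
\label{lem:cdc_transversals}
	The minimal clique transversals of $G$ are exactly the sets $Z(R,f)$ for admissible pairs $(R,f)$.
\end{lemma}

\begin{proof}
	A set meets all cliques of the second kind with index $j$ iff it contains a whole part $A_{j,i}$.
	By \autoref{lem:cdc_cliques}, a set $Z$ is thus a clique transversal iff
	it meets each pair $\{\ell,p_\ell\}$, contains a part of each clause,
	and meets every satisfying assignment.
	All sets $Z(R,f)$ with admissible $(R,f)$ have these properties.
	Given any clique transversal $Z$, let $R = Z \cap L$
	and choose $f$ such that $A_{j,f(j)} \subseteq Z$ for all $j$.
	Then $(R,f)$ is admissible and $Z(R,f) \subseteq Z$.
	Finally, $Z(R,f) \subseteq Z(R',f')$ implies $R \subseteq R'$,
	$L{\setminus}R \subseteq L{\setminus}R'$, and $f = f'$, so the family is Sperner.
	\autoref{lem:criterion} completes the proof.
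\end{proof}

\cdctheorem*

\begin{proof}
	The graph $G$ has $4q + t(q+1)$ vertices and can be built in polynomial time.
	We show that it is CDC if and only if $\varphi$ is unsatisfiable.
	Extendability refers to the hypergraph $\C(G)$.

	Suppose that $\varphi$ is unsatisfiable and let $X$ be $2$-extendable.
	Define
	\begin{equation*}
		R = (X \cap L) \;\cup \bigcup_{d_{j,i} \in X} (A_{j,i} \cap L).
	\end{equation*}
	By \autoref{lem:cdc_transversals}, the following pairs are not extendable:
	$\{d_{j,i}, d_{j,i'}\}$ for $i \neq i'$, $\{\ell,p_\ell\}$,
	and $\{d_{j,i},p_\ell\}$ for $\ell \in A_{j,i} \cap L$.
	Since $X$ contains no pair of the first form,
	we can set $f(j) = i$ if $d_{j,i} \in X$, and $f(j) = 0$ if there is no such $i$.
	Since it contains no pair of the other two forms, $p_\ell \in X$ implies $\ell \notin R$.
	It follows that $X \subseteq Z(R,f)$.
	There are no satisfying assignments to be met, so $(R,f)$ is admissible.
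	Thus $X$ is extendable and $G$ is CDC.

	Now let $\alpha$ be a satisfying assignment and $X = \{p_\ell \mid \ell \in \alpha\}$.
	If $X \subseteq Z(R,f)$, then $R$ misses $\alpha$, so $X$ is not extendable.
	For a proper subset $\beta \subsetneq \alpha$, the set $R = L{\setminus}\beta$ meets every assignment
	because $|\beta| < q$.
	Together with the constant function $f = 0$, it shows that $\{p_\ell \mid \ell \in \beta\}$ is extendable.
	Hence, $X$ is an obstruction with $q \ge 3$ vertices,
	and $G$ is not CDC by \autoref{lem:obstructions}.
\end{proof}

\section{Bounded Rank}
\label{sec:rank}

Let $\Hyp$ have rank at most $r$.
For fixed $k$ and $r$, case~(a) of \autoref{lem:witnesses} can be decided in polynomial time
by trying all edges and all sets of at most $(k-1)r$ vertices.
The complexity therefore depends on case~(b).
We first treat the settings in which this case is easy.

\subsection{Detecting Non-Minimal Hitting Sets}
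\label{subsec:rank_easy}

The part of the next lemma about $k=2$ follows Boros et al.~\cite{BGMU25}.
It holds for unbounded rank.

\begin{lemma}
\label{lem:case_b}
	Fix $k \ge 2$ and suppose that $k = 2$ or that $\Hyp$ has rank at most $2$.
	In polynomial time, one can either certify that $\Hyp$ is not dually $k$-conformal
	or rule out case~(b) of \autoref{lem:witnesses}.
\end{lemma}

\begin{proof}
	First let $k=2$.
	For each vertex $x$ such that $\{x\}$ is extendable, compute the set $N_x$ of all $y \neq x$
	for which $\{x,y\}$ is extendable, and test whether $N_x$ is a hitting set.
	If it is, take a minimal hitting set $T \subseteq N_x$.
	Then $T \cup \{x\}$ is $2$-extendable but not extendable.
	On the other hand, a set $X$ as in case~(b) has a vertex $x$
	such that $X{\setminus}\{x\} \subseteq N_x$ is a hitting set.
	So case~(b) is ruled out if all tests fail.

	Now let $\Hyp$ have rank at most $2$.
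	For each vertex $x$ with $\{x\} \notin \Hyp$,
	let $D_x$ consist of $x$ and all vertices that share an edge with it.
	Test whether $D_x$ is $k$-extendable.
	The vertex $x$ has no private edge with respect to any superset of $D_x$,
	so $D_x$ is never extendable.
	A successful test thus shows that $\Hyp$ is not dually $k$-conformal.
	A set $X$ as in case~(b) has a vertex $x$ without a private edge.
	This implies $\{x\} \notin \Hyp$ and $D_x \subseteq X$, so the test for $x$ succeeds.
\end{proof}

\paramtheorem*

\begin{proof}
	The hypergraph in \autoref{subsec:construction} has rank at most $\max(t,4)$.
	By \autoref{lem:main_obstructions}, the construction is a parameterized reduction
	from \CIS in graphs to the complement of \DualConf.

	For membership, we give a reduction in the other direction.
	Discard the non-minimal edges of $\Hyp$ and then the vertices that lie in no edge.
	This does not affect the answer or increase the rank $r$,
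	and afterwards every single vertex is extendable.
	Apply \autoref{lem:case_b}.
	If it certifies that $\Hyp$ is not dually conformal, output a trivial yes-instance.
	Otherwise, it remains to decide case~(a) of \autoref{lem:witnesses}.

	List the vertices of each edge $E$ as $w_1^E, \dots, w_r^E$, with repetitions if $|E| < r$.
	Case~(a) holds iff there are an edge $E$ and vertices $y_1, \dots, y_r$, not necessarily distinct,
	such that all sets $\{y_i,y_{i'}\}$ are extendable and no set $\{y_i,w_i^E\}$ is.
	For each $i \in [r]$, form the class
	\begin{equation*}
		U_i = \big\{ (i,E,y) \mid E \in \Hyp,\ y \in V,\ \{y,w_i^E\} \text{ is not extendable} \big\}.
	\end{equation*}
	Join distinct triples $(i,E,y)$ and $(i',E',y')$ if $i = i'$, if $E \neq E'$,
	or if $\{y,y'\}$ is not extendable.
	By \autoref{lem:extension}, this graph can be computed in polynomial time.
	It has $r$ classes, and it has a colorful independent set iff case~(a) holds.
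	(If a class is empty, we output a trivial no-instance.)
\end{proof}

\subsection{Hardness Without Large Edges}
\label{subsec:rank_hard}

We now make case~(b) hard.
Let $(U,\Fyp)$ with classes $U_1, \dots, U_t$ be an instance of \CIS of type $(d,s)$.
The hypergraph $\Gyp$ has the vertex set $U \cup U^+ \cup U^- \cup \{z\}$,
where $z$ is a new vertex, and the following edges.
\begin{description}
	\item[(G1)] $\{u^+,u^-\}$ and $\{u,u^-\}$ for each $u \in U$.
	\item[(G2)] $F^-$ for each $F \in \Fyp$.
	\item[(G3)] $\{z\} \cup U_j$ for each $j \in [t]$.
\end{description}
Its rank is at most $\max(d+1,s)$.
A \emph{selection} is a subset of $U$ with exactly one vertex from each class;
it need not be independent.
For an independent set $I$ of $\Fyp$, define
\begin{align*}
	P(I,Y) &= I^+ \cup (U{\setminus}I)^- \cup Y
		&& \text{for each selection } Y \supseteq I,\\
	Q(I) &= I^+ \cup (U{\setminus}I)^- \cup I \cup \{z\}
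		&& \text{if $I$ is not colorful}.
\end{align*}

\begin{lemma}
\label{lem:rank_transversals}
	The minimal hitting sets of $\Gyp$ are exactly the sets $P(I,Y)$ and $Q(I)$.
\end{lemma}

\begin{proof}
	All these sets contain $I \cup I^+ \cup (U{\setminus}I)^-$, so they meet the edges (G1) and (G2).
	The edges (G3) are hit by $Y$ or by $z$.

	Let $T$ be any hitting set and $I = \{u \in U \mid u^- \notin T\}$.
	Then $I$ is independent by (G2), and $I \cup I^+ \subseteq T$ by (G1).
	If $T$ meets every class, there is a selection $Y$ with $I \subseteq Y \subseteq T$,
	and $P(I,Y) \subseteq T$.
	Otherwise, $I$ is not colorful and (G3) forces $z \in T$, which gives $Q(I) \subseteq T$.

	Sets that belong to different independent sets are incomparable on $U^+ \cup U^-$.
	For the same $I$, different selections are incomparable.
	If $Q(I)$ is defined, it contains $z \notin P(I,Y)$,
	while $P(I,Y)$ contains the non-empty set $Y{\setminus}I$, which is disjoint from $Q(I)$.
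	The claim follows from \autoref{lem:criterion}.
\end{proof}

\begin{lemma}
\label{lem:rank_obstructions}
	If $\Fyp$ has a colorful independent set, then $\Gyp$ has an obstruction of size $t+1$.
	Otherwise, $\Gyp$ is dually $(s+1)$-conformal.
\end{lemma}

\begin{proof}
	Let $S$ be a colorful independent set.
	The set $S \cup \{z\}$ lies in no $P(I,Y)$ because of $z$,
	and in no $Q(I)$ because $I \supseteq S$ would be colorful.
	On the other hand, $S \subseteq P(S,S)$
	and $(S{\setminus}\{u\}) \cup \{z\} \subseteq Q(S{\setminus}\{u\})$ for each $u \in S$.
	So $S \cup \{z\}$ is an obstruction.

	Now suppose that no independent set is colorful, and let $X$ be $(s+1)$-extendable.
	Put $J_X = \{u \in U \mid u^+ \in X\}$ and $I_X = J_X \cup (X \cap U)$.

	First assume $z \notin X$.
	By \autoref{lem:rank_transversals}, no minimal hitting set contains
	$F^+$ for an edge $F \in \Fyp$, or a pair $\{u^+,u^-\}$,
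	or one vertex each from $\{u,u^+\}$ and $\{w,w^+\}$ for distinct $u,w$ in the same class.
	These configurations have at most $s$ vertices, so they do not occur in $X$.
	Hence $J_X$ is independent, no $u \in J_X$ has $u^- \in X$,
	and $I_X$ is contained in a selection $Y$.
	We get $X \subseteq P(J_X,Y)$.

	Next assume $z \in X$.
	The minimal hitting sets containing $z$ are the sets $Q(I)$.
	None of them contains a vertex of $\{u,u^+\}$ for every $u$ in an edge $F \in \Fyp$,
	and none contains $u^-$ together with $u$ or $u^+$.
	Counting $z$, these configurations have at most $s+1$ vertices, so they do not occur in $X$.
	Hence $I_X$ is independent and no $u \in I_X$ has $u^- \in X$.
	By assumption, $I_X$ is not colorful, and we get $X \subseteq Q(I_X)$.
	In both cases, $X$ is extendable.
\end{proof}

\ranktheorem*

\begin{proof}
	If $k=2$ or $r=2$, we apply \autoref{lem:case_b}
	and then decide case~(a) of \autoref{lem:witnesses} by trying all sets of size at most $(k-1)r$.

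	For the second item, membership is \autoref{cor:coNP}.
	If $k \ge 3$ and $r \ge 4$, start from an instance of \CIS of type $(3,2)$.
	If $k \ge 4$ and $r = 3$, start from one of type $(2,3)$.
	In both cases, $\Gyp$ has rank at most $r$ and we have $s+1 \le k$.
	We may assume $t \ge k$.
	By \cref{lem:obstructions,lem:rank_obstructions},
	the hypergraph $\Gyp$ is dually $k$-conformal if and only if there is no colorful independent set.
\end{proof}

\end{document}
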